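# $\hat{\mathbf p}\cdot\hat{\mathbf A}$ vs $\hat{\mathbf x}\cdot\hat{\mathbf E}$ in finite time: Sharp limits on the dipole approximation for vacuum excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the dipole coupling can reproduce the minimal coupling when a ground state atom interacts with the electromagnetic vacuum for a time $T$. The accepted criterion asks for a smooth switching that lasts longer than the light-crossing time of the atom. We show that this is not sufficient: for one smooth, non-negative profile the relative error approaches 100% along a sequence $T\to\infty$. We replace the criterion by a sharp law. For the $1s\to2p$ transition of a hydrogen-like atom of size $b$ and gap $\Omega$, the least leading-order error over all switchings of duration $T$ is $\min\{1,b^2/[T(1+\Omega T)]^2\}$, up to universal factors. We find the exact long time constant, and an explicit switching that comes within 4% of it. Finally, with an ultraviolet cutoff and a small but fixed coupling, we obtain the long time error non-perturbatively for switchings that end as a power law.

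## I. INTRODUCTION

Since the work of Göppert-Mayer [1], quantum optics has relied on replacing the minimal coupling $\hat{\mathbf p}\cdot\hat{\mathbf A}$ by the dipole coupling $\hat{\mathbf x}\cdot\hat{\mathbf E}$. Lamb, Schlicher and Scully [2] showed that the two agree if the atom is prepared and measured in gauge invariant states, provided that the relevant wavelengths are much longer than the atom.

Vacuum excitations have no resonant wavelength to which this condition could refer. Funai, Louko and Martín-Martínez [3] extended the comparison to this case and found that the two models disagree under sudden switching. They argued that a smooth switching of duration $T$ acts as a cutoff at frequencies of order $1/T$, so that agreement returns once $T$ exceeds the light-crossing time of the atom. Their argument is at leading order in the coupling, and represents the smooth switching by a hard frequency cutoff. The criterion has since been used to justify multipolar models in relativistic quantum information [4].

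Rigorous justifications of the dipole approximation exist for classical fields of long wavelength [5] and for photoionization [6]. These do not control the relative error of a vacuum excitation probability. That probability itself vanishes as $T\to\infty$, and it comes entirely from the part of the switching spectrum that lies above the gap.

In this paper we keep the switching function exact and answer three questions. What is the least error that an interaction of strictly finite duration allows? Is it enough to stretch a smooth profile? What happens beyond perturbation theory? The first answer turns the light-crossing criterion into matching upper and lower bounds. The second is negative. The third is an exact long time formula, which includes the $\hat{\mathbf A}^2$ term and the full atomic spectrum of the minimal model.

Several ingredients come from elsewhere. The importance of the Fourier tails of compactly supported switchings at large gaps was shown for the Unruh effect in [7], and switchings have been optimized for entanglement harvesting in [8]. Our explicit switching is a Kaiser–Bessel window from signal processing [9], and our sharp constants follow by reduction to an extremal problem solved by Carneiro et al. [10]. For gapped systems, it is classical that endpoint derivatives govern adiabatic transitions [11]. With massless fields, such transitions have been computed for classical sources [12] and for a two-level system in a joint weak coupling and adiabatic limit [13]. Here the coupling stays fixed as $T\to\infty$.

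## II. THE MODELS

We set $\hbar=c=\epsilon_0=1$, work in the Coulomb gauge, and omit hats from now on. The atomic Hamiltonian is $h=\mathbf p^2/2\mu+V(r)$, where $V$ is infinitesimally bounded relative to $\mathbf p^2$, as the Coulomb potential is. We assume an isolated, non-degenerate ground state $\psi_0$ and exponentially decaying bound states. The final state is a bound state $\psi_f$ with $\Omega=E_f-E_0>0$ and $\mathbf d=\langle\psi_f|\mathbf x|\psi_0\rangle\neq0$.

### A. The states

In [3] the minimal model is prepared and measured in dressed states $(1+iqL)|\psi_l\rangle$, where

$$\langle\psi_k|L|\psi_l\rangle=\frac{\langle\psi_k|\mathbf A\cdot\mathbf p|\psi_l\rangle}{i\mu(E_k-E_l)}\qquad(E_k\ne E_l).$$

We need the dressing only for transitions to and from the ground state. With $\Pi_0=|\psi_0\rangle\langle\psi_0|$, we therefore take

$$L=\frac{1}{i\mu}\,\frac{1-\Pi_0}{h-E_0}\,\mathbf A(\mathbf x)\cdot\mathbf p\;\Pi_0+\text{H.c.}\tag{1}$$

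### B. The equations

Let $\lambda(t)=q\chi(t)$, with $\chi$ a real switching function, and let $H_F$ be the free field Hamiltonian. We compare

$$H_{\rm min}=\frac{(\mathbf p-\lambda\mathbf A(\mathbf x))^2}{2\mu}+V+H_F-\dot\lambda L,\tag{2}$$

$$H_{\rm dip}=h+H_F-\lambda\,\mathbf x\cdot\mathbf E(\mathbf x).\tag{3}$$

Making the charge time dependent in different gauges describes different protocols [14], so a choice is needed. The counterdiabatic term $-\dot\lambda L$ (cf. [15]) selects the protocol of [3]. For sudden switching it produces the kicks $e^{\pm iqL}$, which to first order prepare and measure the dressed states.

## III. DYNAMICS AND TRANSITION PROBABILITIES

### A. General atom

The initial state is $\Phi=\psi_0\otimes|0\rangle$. In the interaction picture, the first order amplitude of (2) is

$$i\int dt\,e^{i\Omega t}(i\Omega\lambda+\dot\lambda)L_{f0}(t)=-i\int dt\,\lambda\,e^{i\Omega t}\dot L_{f0}(t),$$

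where $L_{f0}=\langle\psi_f|L|\psi_0\rangle$. Since $\dot{\mathbf A}=-\mathbf E$, both models $X\in\{\text{min},\text{dip}\}$ have the gauge invariant amplitude

$$iq\int dt\,\chi(t)e^{i\Omega t}\int d^3x\,\mathbf F_X(\mathbf x)\cdot\mathbf E(\mathbf x,t),\tag{4}$$

$$\mathbf F_{\rm min}=\frac{\psi_f^*\,\mathbf p\,\psi_0}{i\mu\Omega},\qquad \mathbf F_{\rm dip}=\psi_f^*\,\mathbf x\,\psi_0 .\tag{5}$$

Both smearing vectors integrate to $\mathbf d$. Writing $\tilde\chi(s)=\int\chi(t)e^{ist}dt$ and summing over final field states gives

$$P_X=\frac{q^2|\mathbf d|^2}{6\pi^2}\int_0^\infty d\omega\,\omega^3\rho_X(\omega)\,|\tilde\chi(\Omega+\omega)|^2,\tag{6}$$

$$\rho_X(\omega)=\frac{3}{8\pi|\mathbf d|^2}\int_{S^2}d^2n\sum_{\boldsymbol\epsilon\perp\mathbf n}\Big|\int d^3x\,\boldsymbol\epsilon\cdot\mathbf F_X\,e^{-i\omega\mathbf n\cdot\mathbf x}\Big|^2 ,\tag{7}$$

where the sum is over two polarizations. Setting $\rho_X=1$ gives the probability $P_{\rm pt}$ for a point dipole. We write $\langle\cdot\rangle_X$ for the average over $\omega$ weighted by the integrand of (6).

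Expanding the square in (7) produces the matrix kernel $\frac{3}{8\pi}\int d^2n\,(1-\mathbf n\mathbf n^{T})\cos[\omega\mathbf n\cdot(\mathbf x-\mathbf y)]$. It differs from the identity by at most $\omega^2|\mathbf x-\mathbf y|^2/4$ in norm. Hence

$$\Big|\frac{P_X}{P_{\rm pt}}-1\Big|\le\ell_X^2\langle\omega^2\rangle_{\rm pt},\qquad \ell_X^2=\iint d^3x\,d^3y\,\frac{|\mathbf F_X(\mathbf x)||\mathbf F_X(\mathbf y)|\,|\mathbf x-\mathbf y|^2}{4|\mathbf d|^2}.\tag{8}$$

### B. Hydrogen-like atoms

For $1s\to2p$, let $b=2a_0/3Z$, where $a_0$ is the Bohr radius and $Z$ the proton number. Then $\mathbf F_{\rm dip}\propto\mathbf x\,x_3e^{-r/b}$ and $\mathbf F_{\rm min}\propto\mathbf x\,x_3e^{-r/b}/r$. Their transverse Fourier transforms give the form factors of [3],

$$\rho_{\rm min}=(1+b^2\omega^2)^{-4},\qquad\rho_{\rm dip}=(1+b^2\omega^2)^{-6}.\tag{9}$$

Physically $\Omega b=Z\alpha/4$, with $\alpha$ the fine structure constant, but we allow arbitrary $\Omega,b>0$. The relative error is

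$$\mathcal E=1-\frac{P_{\rm dip}}{P_{\rm min}}=\big\langle1-(1+b^2\omega^2)^{-2}\big\rangle_{\rm min}.\tag{10}$$

We will use two elementary facts. The first is $\frac34\min(1,x)\le1-(1+x)^{-2}\le2x$ for $x\ge0$. The second is Chebyshev's integral inequality: reweighting a distribution by a decreasing function cannot raise the mean of an increasing function. Together they give

$$\mathcal E\le2b^2\langle\omega^2\rangle_{\rm pt}.\tag{11}$$

## IV. RESULTS

Results 1 and 2 concern the leading-order probabilities (6), with no ultraviolet cutoff. Result 3 concerns the exact evolution.

### A. Optimal switching

Let $\mathcal E_{\rm opt}(T)$ be the infimum of (10) over all real, nonzero, square integrable $\chi$ supported in an interval of length $T$. Define also the non-negative switching

$$\chi_K(t)=\Big(1-\frac{4t^2}{T^2}\Big)^3I_6\Big(\Omega\sqrt{T^2/4-t^2}\Big),\qquad|t|\le T/2,\tag{12}$$

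extended by zero, where $I_6$ is a modified Bessel function. Its normalization does not affect relative errors.

**Result 1.**

(a) For every atom and transition of Sec. II, and every $T>0$, the switching (12) gives

$$\Big|\frac{P_X}{P_{\rm pt}}-1\Big|\le\frac{180\,\ell_X^2}{T^2}\min\Big\{1,\frac{60}{\Omega^2T^2}\Big\}.\tag{13}$$

For the hydrogen-like $1s\to2p$ transition it gives

$$\mathcal E\le\frac{360\,b^2}{T^2}\min\Big\{1,\frac{60}{\Omega^2T^2}\Big\}.\tag{14}$$

(b) There are universal constants $c,C>0$ such that, for all $b,\Omega,T>0$,

$$c\min\Big\{1,\frac{b^2}{T^2(1+\Omega T)^2}\Big\}\le\mathcal E_{\rm opt}\le C\min\Big\{1,\frac{b^2}{T^2(1+\Omega T)^2}\Big\}.\tag{15}$$

(c) As $b/T\to0$,

$$\mathcal E_{\rm opt}\sim\frac{8\gamma_1^2\,b^2}{T^2}\quad\text{if }\Omega T\to0,\qquad\mathcal E_{\rm opt}\sim\frac{8\gamma_2^4\,b^2}{\Omega^2T^4}\quad\text{if }\Omega T\to\infty.\tag{16}$$

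Here $\gamma_1\approx3.83$ and $\gamma_2\approx7.14$ are the first positive zeros of $J_1$ and of $J_3I_4+J_4I_3$, respectively.

The proof is in Appendix A. For a given atom and $T\to\infty$, the bound (14) exceeds the optimum by the factor $2700/\gamma_2^4<1.04$.

### B. Stretched switchings

The shape of (12) depends on $\Omega T$. The usual practice is instead to fix a profile $\sigma$ and set $\chi(t)=\sigma(t/T)$. In Appendix B we show that this loses accuracy, and that it can fail altogether.

**Result 2.** Fix $b$ and $\Omega$.

(a) Every real, nonzero, square integrable $\sigma$ of compact support has $\limsup_{T\to\infty}T^2\mathcal E=\infty$.

(b) There is a non-negative, infinitely differentiable $\sigma$ of compact support with $\limsup_{T\to\infty}\mathcal E=1$.

Thus no fixed profile of finite duration attains even the $b^2/T^2$ accuracy that a cutoff at $1/T$ would suggest. For the profile in (b), the dipole model underestimates the excitation probability by an unbounded factor at arbitrarily long times.

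### C. Beyond perturbation theory

To define the exact dynamics we keep the field modes with $\omega\le\Lambda$, for any finite $\Lambda$. There is no infrared cutoff. Since (3) is unbounded below, we project its interaction term onto any finite set of bound states containing $\psi_0$ and $\psi_f$. The minimal model (2) is not truncated. Let $\mathcal P_X(T)$ be the exact probability of finding the atom in $\psi_f$ after the interaction.

Let $\chi(t)=\sigma(t/T)$, where $\sigma$ vanishes outside $[0,1]$. We assume that $\sigma$ is smooth on $(-\infty,1]$, with $|\sigma^{(j)}|\le C^{j+1}(j!)^2$ there, and that its zero at $s=1$ has finite order $k\ge1$. Write $c_k=\sigma^{(k)}(1^-)$. An example is $e^{-1/s}(1-s)^k$.

**Result 3.** There is a $q_0>0$, depending only on the atom and the regularization, with the following property. If $|q\sigma|\le q_0$ and $|q\sigma'|\le q_0$ on $[0,1]$, then in both models

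$$\lim_{T\to\infty}T^{2k}\,\mathcal P_X(T)=\frac{q^2|\mathbf d|^2c_k^2}{6\pi^2}\int_0^\Lambda d\omega\,\frac{\omega^3\rho_X(\omega)}{(\Omega+\omega)^{2k+2}}.\tag{17}$$

The proof is in Appendix C. The limit is taken at fixed $q$, and it has no corrections of higher order in $q$.

For $1s\to2p$, the exact relative error therefore tends to

$$\mathcal E_k=1-\frac{Y_6}{Y_4}>0,\qquad Y_n=\int_0^\Lambda\frac{\omega^3\,d\omega}{(\Omega+\omega)^{2k+2}(1+b^2\omega^2)^n}.\tag{18}$$

This depends on the profile only through $k$. For $k\ge3$, Chebyshev's inequality removes both the form factor and the cutoff. What remains is a ratio of beta functions:

$$\mathcal E_k\le2(\Omega b)^2\,\frac{\mathrm B(6,2k-4)}{\mathrm B(4,2k-2)}=\frac{20\,(\Omega b)^2}{(k-2)(2k-3)}.\tag{19}$$

For $k=1$, let $\Lambda\to\infty$ in (18) and split the integral at $\sqrt{\Omega/b}$. As $\Omega b\to0$ this gives $Y_n=\ln(1/\Omega b)-\frac{11}6-\frac12\sum_{j=1}^{n-1}j^{-1}+o(1)$. Hence

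$$\mathcal E_1=\frac{9/40+o(1)}{\ln(1/\Omega b)-11/4+o(1)},\tag{20}$$

which is about 6% for hydrogen.

## V. DISCUSSION

A vacuum excitation takes the energy $\Omega+\omega$ from the switching. The relevant photon frequencies are therefore set by how quickly $\tilde\chi$ falls beyond $\Omega$, relative to its size there. The width $1/T$ of its central peak is irrelevant once $\Omega T\gg1$.

A power law tail has no scale of its own, so the photon spectrum stops narrowing as $T$ grows. This produces the error floor (18). A smooth profile may also carry a weak high frequency component that dominates the tail, which is the mechanism behind Result 2(b).

The window (12) places a steep spectral edge exactly at $\Omega$. Its photons have frequencies of order

$$\omega_T=\sqrt{\Omega^2+4/T^2}-\Omega,$$

and Result 1 shows that no switching of the same duration does parametrically better. Thus $\omega_T$ takes the place of the missing dominant frequency: the error can be made small if and only if $b\omega_T$ is small. For $\Omega b\le1$ this means $T\gg b$. The light-crossing condition of [3] is therefore necessary, and it becomes sufficient with a suitable switching.

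Gaussian switching, $\chi=e^{-t^2/2\tau^2}$, escapes Result 2 because it never ends. Here $|\tilde\chi(\Omega+\omega)|^2\propto e^{-\tau^2\omega^2}e^{-2\tau^2\Omega\omega}$. Dropping either factor by Chebyshev's inequality, (11) gives $\mathcal E\le2b^2\min\{2/\tau^2,\,5/(\Omega^2\tau^4)\}$. The window (12) achieves the same scaling with compact support, which is what arguments about causality require.

Three limitations should be noted. First, Results 1 and 2 concern the coefficient of $q^2$, as in [3], and at fixed $q$ and large $\Omega T$ higher orders may dominate for those switchings. Second, we have not estimated $q_0$, which depends on $\Lambda$, so we do not claim that Result 3 reaches the physical charge. Third, we have treated a single atom. Entanglement harvesting also involves a two-atom correlation term, which needs its own estimate.

## VI. CONCLUSION

A long, smooth interaction does not by itself justify the dipole approximation for vacuum excitations. We have found the least error compatible with a given duration, which decays as $b^2/(\Omega^2T^4)$ at long times, and an explicit switching that nearly attains it. That switching must be adapted to the gap, since stretching a fixed profile of finite duration cannot even give an error of order $T^{-2}$.

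At small fixed coupling, a switching that ends as a power law leaves an error that persists for arbitrarily long interactions, and we have computed it exactly. With the parameters of hydrogen and a large cutoff, it is about 6% for a linear ending. For an ending of third or higher order it is at most of order $(Z\alpha)^2$, whatever the cutoff.

## Appendix A: Bounds on the optimal error

In the appendices, $c$ and $C$ denote positive constants that may change from line to line. In this appendix they are universal.

Choose the origin and unit of time so that $\chi$ is supported in $[-1,1]$, i.e. $T=2$. Introduce $z\ge0$ by

$$s=\Omega+\omega=\sqrt{\Omega^2+z^2},\qquad\omega=\frac{z^2}{s+\Omega},\qquad\omega^3d\omega=\frac{z^7\,dz}{s(s+\Omega)^3}.\tag{A1}$$

The function $\tilde\chi(s)\tilde\chi(-s)$ is even, entire and of exponential type at most 2. Being even, it is an entire function of $s^2=\Omega^2+z^2$. It therefore defines an even entire function $W(z)$ of type at most 2. For real $z$, $W=|\tilde\chi(s)|^2$ is bounded and non-negative.

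### 1. The explicit switching

Sonine's integral gives the transform of (12) as $\tilde\chi_K=\sqrt{2\pi}\,\Omega^6J_{13/2}(z)/z^{13/2}$ [9,16]. The Weber–Schafheitlin formula [16] states that

$$\int_0^\infty\frac{J_\nu(z)^2}{z^{a}}dz=\frac{\Gamma(a)\,\Gamma(\nu+\frac{1-a}2)}{2^a\,\Gamma(\frac{1+a}2)^2\,\Gamma(\nu+\frac{1+a}2)},\qquad0<a<2\nu+1 .$$

For $\nu=13/2$ and $a=6,4,2$, its values are $1/(113400\pi)$, $1/(2520\pi)$ and $1/(42\pi)$. Under the weight $z^7W$, the means of $z^2$ and $z^4$ are therefore $45$ and $2700$.

The remaining factor $1/[s(s+\Omega)^3]$ in (A1) is decreasing, and $\omega\le\min(z,z^2/2\Omega)$. Applying Chebyshev's inequality and restoring $T$,

$$\langle\omega^2\rangle_{\rm pt}\le\min\Big\{\frac{180}{T^2},\frac{10800}{\Omega^2T^4}\Big\}.$$

With (8) and (11) this proves Result 1(a). Since $\mathcal E\le1$, it also proves the upper bound in (15).

### 2. The lower bound

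Note that $\omega(1)=\omega_T$. Put $u(z)=\omega(z)/\omega_T$ and $x=b^2\omega_T^2$, and suppose first that $x\le1$. Then

$$\frac{\mathcal E}{x}=\frac{\int_0^\infty g\,m\,W\,dz}{\int_0^\infty m\,W\,dz},\qquad m=\frac{u^3u'}{(1+xu^2)^4},\qquad g=\frac{1-(1+xu^2)^{-2}}{x}.\tag{A2}$$

By (A1), $\omega/z$ increases and $\omega/z^2$ decreases. Hence $u$ lies between $z$ and $z^2$, and $u/z\le u'\le2u/z$. It follows that

$$m\le2\max(z^3,z^7)\quad(z>0),\qquad m\ge c\,(1+z)^{-9}\quad(z\ge\tfrac14).\tag{A3}$$

Let $G(z)=W(z)\,\mathrm{sinc}^{10}(z/10)$, where $\mathrm{sinc}\,z=\sin z/z$. This function is even, entire and of type at most 3, and it is non-negative and integrable on the real line. Its Fourier transform is thus supported in $[-3,3]$, and Fourier inversion gives

$$|G(z)|\le\frac6\pi e^{3|\mathrm{Im}\,z|}\int_0^\infty G\le2e^{3|\mathrm{Im}\,z|}\int_0^\infty G .$$

In particular $\int_0^{1/4}G\le\frac12\int_0^\infty G$. With (A3), this implies $\int_0^\infty G\le2\int_{1/4}^\infty G\le C\int_{1/4}^\infty mW$.

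At distance at least 1 from its zeros, $|\sin(z/10)|\ge c\,e^{|\mathrm{Im}\,z|/10}$. We divide by the sinc factor there, and use the maximum principle in the remaining discs. For all complex $z$ we obtain

$$|W(z)|\le C(1+|z|)^{10}e^{2|\mathrm{Im}\,z|}\int_{1/4}^\infty mW .\tag{A4}$$

Equations (A3) and (A4) give $\int_0^{1/4}mW\le C\int_{1/4}^\infty mW$. For $z\ge\frac14$ we have $u\ge\frac1{16}$, and so $g\ge c$. Therefore $\mathcal E\ge c\,b^2\omega_T^2$ whenever $b\omega_T\le1$.

If $b\omega_T>1$, increase $T$ until $b\omega_T=1$. Since $\mathcal E_{\rm opt}$ cannot increase with $T$, it was at least $c$ to begin with. Finally, $\omega_T\ge2/[T(1+\Omega T)]$, which completes the proof of (15).

### 3. The sharp constants

Let $p=1$ for the limit $\Omega T\to0$, and $p=2$ for $\Omega T\to\infty$. In both cases $x\to0$, and for each $z>0$

$$u\to z^p,\qquad m\to p\,z^{4p-1},\qquad g\to2z^{2p}.$$

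We use the sharp constant theorem of [10], in the cases $(\beta,k)=(1,1)$ and $(3,2)$ of their notation. For entire $f$ of type at most 1 with finite left-hand side, it states that

$$\int_{\mathbb R}|f|^2|z|^{6p-1}dz\ge\gamma_p^{2p}\int_{\mathbb R}|f|^2|z|^{4p-1}dz .\tag{A5}$$

Equality is attained by a nonzero even function [10]. Taking its real or imaginary part, we may assume that it is real on the real line.

For the upper bound, take this extremizer and set $\tilde\chi(s)=f(\sqrt{s^2-\Omega^2})$. This is real, even, square integrable and entire of type at most 1. By the Paley–Wiener theorem it comes from an admissible $\chi$, with $W=f^2$. Eventually $u\le2z^p$, so that $m\le Cz^{4p-1}$ and $g\le Cz^{2p}$. Dominated convergence in (A2) gives $\mathcal E/x\to2\gamma_p^{2p}$.

For the lower bound, consider any sequence of parameters and switchings, in the given limit, along which $\mathcal E/x$ tends to a finite value $e_*$. Normalize $\int_0^\infty mW=1$. By (A4) and Montel's theorem, a subsequence of the $W$ converges locally uniformly. The limit $W_*$ is even, entire, of type at most 2, and non-negative on the real line.

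Since $g$ is increasing, $\limsup\int_R^\infty mW\le e_*/(2R^{2p})$ for every $R>0$. No weight escapes to infinity, and with Fatou's lemma we find

$$p\int_0^\infty z^{4p-1}W_*\,dz=1,\qquad e_*\ge2p\int_0^\infty z^{6p-1}W_*\,dz .$$

An entire function of type at most 2 that is non-negative and integrable on the real line equals $|f|^2$ there, with $f$ entire of type at most 1 [17]. Applying (A5) to this factor of $W_*$ gives $e_*\ge2\gamma_p^{2p}$.

Thus $\mathcal E_{\rm opt}\sim2\gamma_p^{2p}b^2\omega_T^2$. In the two limits $\omega_T\sim2/T$ and $\omega_T\sim2/(\Omega T^2)$, which gives (16).

## Appendix B: Stretching a fixed profile

Put $y=\Omega T$, $v=\omega T$ and $r(\xi)=(1+\Omega^2b^2\xi^2)^{-4}$. The average in (10) is taken with the weight

$$v^3\,r(v/y)\,|\tilde\sigma(y+v)|^2\,dv,\qquad v>0.\tag{B1}$$

Let $\mathcal N(y)$ be its total mass.

### 1. No profile has an error of order $T^{-2}$

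Suppose that $\mathcal E\le C/y^2$ for all large $y$. For fixed $U$ and large $y$, the function averaged in (10) is at least $\frac34(\Omega bU/y)^2$ on $v>U$. We can therefore fix $U$ so that the region $v>U$ carries at most a quarter of the mass for all large $y$.

A shift of variable gives

$$\mathcal N(y+U)=\int_U^\infty(v-U)^3\,r(\xi)\,|\tilde\sigma(y+v)|^2dv,\qquad\xi=\frac{v-U}{y+U}.$$

Now $v/y-\xi=(1+\xi)U/y$ and $|(\ln r)'(\xi)|\le C/(1+\xi)$. Hence $r(\xi)\le e^{CU/y}r(v/y)\le2r(v/y)$ for large $y$, uniformly in $v$. It follows that $\mathcal N(y+U)\le\frac12\mathcal N(y)$.

Since $\int_{y+1}^{y+1+U}|\tilde\sigma|^2\le C\mathcal N(y)$ and $|\tilde\sigma|$ is even, we get $\int e^{\delta|s|}|\tilde\sigma(s)|^2ds<\infty$ for some $\delta>0$. Then $\sigma$ is real analytic. Having compact support, it must vanish. This contradiction proves Result 2(a).

### 2. A smooth profile for which the approximation fails

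Let $\phi(t)=\exp[-1/(1-4t^2)]$ for $|t|<\frac12$, and zero otherwise. This bump function obeys the standard bound $|\tilde\phi(s)|\le Ce^{-c\sqrt{|s|}}$. Also, $\tilde\phi(s)\ge\cos(\frac12)\int\phi$ for $|s|\le1$. Define

$$\sigma(t)=\phi(t)\Big[1+\sum_{n\ge1}a_n\cos N_nt\Big],\qquad N_1=10,\quad N_{n+1}=e^{N_n},\quad a_n=e^{-(\ln N_n)^2}.$$

Since $\sum a_n<1$, this profile is non-negative. Since $\sum a_nN_n^j<\infty$ for every $j$, it is smooth. Its transform is a sum of copies of $\tilde\phi$ centred at $0$ and $\pm N_j$.

Take $y_n=(\ln N_n)^6=N_{n-1}^6$ with $n$ large, and write $s=y_n+v$. If $y_n\le s\le N_n/2$, every centre is at distance at least $s/2$ from $s$, so $|\tilde\sigma(s)|\le Ce^{-c\sqrt s}$. The mass of (B1) in this range is at most $Ce^{-c(\ln N_n)^3}$.

If $|s-N_n|\le1$, every centre other than $N_n$ is at distance at least $N_n/2$, so $|\tilde\sigma(s)|\ge ca_n$. The mass in this range is at least $cN_n^{-5}e^{-2(\ln N_n)^2}$.

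The ratio of the first mass to the second tends to zero, so the normalized weight concentrates on $s>N_n/2$. There $b\omega\ge\Omega b\,[N_n/(2y_n)-1]\to\infty$. By (10), $\mathcal E\to1$ along $T_n=y_n/\Omega$, which proves Result 2(b).

## Appendix C: Non-perturbative time evolution

Choose units with $\Omega=1$. Put $\varepsilon=1/T$, $s=t/T$, $\lambda(s)=q\sigma(s)$ and $D=i\varepsilon\partial_s$. Both models take the form

$$D\Psi=K\Psi,\qquad K=K_0+B(s),\qquad B=\lambda B_1+\lambda^2B_2-\varepsilon\lambda'L,\tag{C1}$$

with $K_0=h-E_0+H_F\ge0$ and $\Psi(s)=\Phi$ for $s\le0$. In the minimal model, $B_1=-\mathbf A\cdot\mathbf p/\mu$ and $B_2=\mathbf A^2/2\mu$. In the dipole model, $B_1$ is the projected $-\mathbf x\cdot\mathbf E$, and $B_2$ and $L$ are set to zero.

By the standard bounds on field operators, $B_1$, $B_2$ and $L$ are bounded with respect to the norm $\|\varphi\|_+=\|K_0\varphi\|+\|\varphi\|$ on the domain $\mathcal D$ of $K_0$. We take $q_0$ small enough that, for all small $\varepsilon$,

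$$\|B\varphi\|,\ \|B'\varphi\|\le\eta\|\varphi\|_+,\qquad\eta=\tfrac1{32}.\tag{C2}$$

Then $K$ is self-adjoint on $\mathcal D$. The hypothesis on $\sigma$ also gives $\|B^{(j)}\varphi\|\le M^j(j!)^2\|\varphi\|_+$ for $j\ge1$, with $M$ independent of $\varepsilon$.

We will use that $\Psi$ is a smooth $\mathcal D$-valued function on $(-\infty,1]$. Kato's theorem [18] applies to smooth generators with fixed domain that are self-adjoint up to a smooth bounded term. For initial data in $\mathcal D$, it gives solutions that are continuous in $\mathcal D$ and $C^1$ in the Hilbert space. For a large constant $\kappa$, the vector $\Theta=(K+\kappa)\Psi$ solves an equation of the same type, with generator $K+i\varepsilon K'(K+\kappa)^{-1}$ and initial value $\kappa\Phi\in\mathcal D$. If $\Theta$ is $C^n$ in $\mathcal D$, its equation makes it $C^{n+1}$ in the Hilbert space, so $\Psi$ is $C^{n+1}$ in $\mathcal D$. Induction on $n$ gives smoothness.

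### 1. Return to the ground state

For $|\lambda|\le q_0$ with $q_0$ small, $K_0+\lambda B_1+\lambda^2B_2$ has a non-degenerate ground state whose energy and eigenvector are analytic in $\lambda$:

- For the minimal model with our assumptions on $V$, analyticity is Theorem 1 of [19], and non-degeneracy is proved in [20]. The normal ordering used in [19] only shifts the energy.
- For the dipole model, this is Theorem 1 of [21] together with the remark following it. That theorem covers couplings linear in the field whose bounded atomic coefficients obey $\int\|G(\mathbf k)\|^2(1+\omega^{-3})\,d^3k<\infty$. Ours are $O(\omega^{1/2})$ and vanish for $\omega>\Lambda$.

We now adapt the gapless adiabatic argument of [22] to include the term $\varepsilon\lambda'L$. Let $\varphi(s)$ be the normalized ground state at $\lambda(s)$, with energy $E(s)$ and $\varphi(0)=\Phi$. Define

$$\bar H=K_0+\lambda B_1+\lambda^2B_2-E\ge0,\qquad\bar\Psi=e^{(i/\varepsilon)\int_0^sE}\,\Psi .$$

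Then $\partial_s\langle\varphi|\bar\Psi\rangle=\langle\xi|\bar\Psi\rangle$, where $\xi=\varphi'-i\lambda'L\varphi$ is smooth. The number $\langle\varphi|\xi\rangle$ is imaginary, so we can choose the phase of $\varphi$ to make it zero.

For $\delta>0$ put $\zeta=(\bar H+\delta)^{-1}\xi$. Equation (C1) gives

$$\int_0^1\langle\xi|\bar\Psi\rangle ds=\int_0^1\langle\delta\zeta|\bar\Psi\rangle ds+\varepsilon\int_0^1\langle\zeta|i\bar\Psi'+\lambda'L\bar\Psi\rangle ds .$$

At fixed $\delta$ the last term is $O(\varepsilon)$, as we see by integrating by parts and moving $L$ onto $\zeta$. Since $\xi$ is orthogonal to the kernel of $\bar H$, the spectral theorem and dominated convergence give $\int_0^1\|\delta\zeta\|ds\to0$ as $\delta\to0$. Hence $\langle\varphi|\bar\Psi\rangle\to1$ at $s=1$. Because $\lambda(1)=0$,

$$\Psi(1)=e^{i\theta_\varepsilon}\Phi+o(1)\tag{C3}$$

for some phase $\theta_\varepsilon$. This alone cannot resolve an amplitude of order $\varepsilon^k$. The next two steps supply that precision.

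### 2. Bounds on time derivatives

Let $\Psi_n=D^n\Psi$ and $N=\lfloor\varepsilon^{-1/3}\rfloor$. Differentiating (C1) gives

$$\Psi_{n+1}=D\Psi_n=K\Psi_n+R_n,\qquad R_n=\sum_{j=1}^n\binom nj(D^jB)\Psi_{n-j}.\tag{C4}$$

For $1\le n\le N$ define

$$\alpha_n(s)=\max_{0\le m\le n}4^m\|\Psi_m\|,\qquad\beta_n(s)=\max_{0\le m<n}4^m\|\Psi_m\|_+ .$$

In $R_m$, use (C2) for $j=1$, and $\binom mj(j!)^2\le m^{2j-1}$ for $j\ge2$. Since $\varepsilon N^2\to0$, for $m\le n$ and small $\varepsilon$ we have

$$4^m\|R_m\|\le4\varepsilon n\beta_n\Big[\eta+M\sum_{j\ge1}(4\varepsilon MN^2)^j\Big]\le8\eta\,\varepsilon n\,\beta_n .\tag{C5}$$

Solving (C4) for $K_0\Psi_m$ gives $\beta_n\le\frac54\alpha_n+(\eta+8\eta\varepsilon N)\beta_n$, and so $\beta_n\le2\alpha_n$.

Next, read (C4) as a Schrödinger equation for $\Psi_m$ with source $R_m$. Unitarity gives $\|\Psi_m(s)\|\le\|\Psi_m(0)\|+\varepsilon^{-1}\int_0^s\|R_m\|$. Since $\Psi_m(0)=0$ for $m\ge1$,

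$$\alpha_n(s)\le1+16\eta n\int_0^s\alpha_n .$$

Gronwall's inequality yields $\alpha_n\le e^{n/2}\le2^n$ on $[0,1]$. Uniformly in small $\varepsilon$, therefore,

$$\|\Psi_n\|\le2^{-n}\quad(n\le N),\qquad\|\Psi_n\|_+\le4\cdot2^{-n}\quad(n<N).\tag{C6}$$

From here on, everything is evaluated at $s=1$. There $B=O(\varepsilon)$, so $\Psi_{m+1}=K_0\Psi_m+O(\varepsilon)$ for fixed $m$. As $K_0\Phi=0$,

$$\|\Psi_{m+1}\|^2=\big\langle K_0\Psi_{m+1}\big|\big(1-|\Phi\rangle\langle\Phi|\big)\Psi_m\big\rangle+O(\varepsilon).$$

Starting from (C3) and using (C6), induction gives

$$\Psi_m\to0\qquad\text{for each fixed }m\ge1.\tag{C7}$$

### 3. Transition probability

Let $\Pi=|\psi_f\rangle\langle\psi_f|$ and $S=\Pi(\Omega+H_F)^{-1}$. Then $SK_0=\Pi$ and $\|S\|\le1$. The operators $SB_1$ and $SL$ are bounded, since their adjoints are.

Multiply (C4) by $S^{n+1}$ and sum over $0\le n<N$. The terms without $B$ telescope, leaving the exact identity

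$$\Pi\Psi=S^N\Psi_N-\sum_{n=0}^{N-1}\sum_{j=0}^n\binom njS^{n+1}(D^jB)\Psi_{n-j}.\tag{C8}$$

By (C6), the first term has norm at most $2^{-N}$. The terms with $j>k$ contribute at most

$$\sum_{n<N}\sum_{j>k}4\cdot2^{-n}(2\varepsilon Mn^2)^j=O(\varepsilon^{k+1}).$$

Since $\lambda$ vanishes to order $k$ and $\lambda^2$ to order $2k>k$, we have $D^jB=0$ for $j<k-1$, and

$$D^{k-1}B=qc_k(i\varepsilon)^k\,iL,\qquad D^kB=qc_k(i\varepsilon)^kB_1+O(\varepsilon^{k+1})L .$$

Thus (C8) becomes

$$\frac{-\Pi\Psi}{qc_k(i\varepsilon)^k}=\sum_{m=0}^{N-k-1}\Big[\binom{m+k}{k}S^{m+k+1}B_1+i\binom{m+k-1}{k-1}S^{m+k}L\Big]\Psi_m+O(\varepsilon).$$

By (C6), the summands are bounded by $C(1+m)^k2^{-m}$, so we may take the limit term by term. By (C7) only $m=0$ survives, and (C3) gives

$$\lim_{T\to\infty}T^{2k}\|\Pi\Psi\|^2=q^2c_k^2\,\big\|S^{k+1}\big[B_1+i(\Omega+H_F)L\big]\Phi\big\|^2 .\tag{C9}$$

In the minimal model, (1) gives $\Pi B_1\Phi=-i\Omega\,\Pi L\Phi$, and we also have $i[H_F,\mathbf A]=-\mathbf E$. In the dipole model $L=0$. In both cases

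$$\Pi\big[B_1+i(\Omega+H_F)L\big]\Phi=-\psi_f\otimes\int d^3x\,\mathbf F_X(\mathbf x)\cdot\mathbf E(\mathbf x)\,|0\rangle .$$

This is a one-photon state with spectral density $|\mathbf d|^2\omega^3\rho_X(\omega)/6\pi^2$ on $[0,\Lambda]$. On it, $S$ acts as multiplication by $(\Omega+\omega)^{-1}$. Substituting in (C9) proves (17).
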